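# Euler polygons for the derivative NLS: a short proof of the Damanik–Li–Xu theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Damanik, Li and Xu proved local existence, exponential Fourier decay, uniqueness and weakly nonlinear asymptotics for the derivative nonlinear Schrödinger equation with analytic quasi-periodic data. We give a short, self-contained proof of their full theorem, including its explicit constants. By the inequality $1+y\le e^y$, a step of Euler's method does not increase the analytic Wiener norm, provided the radius of analyticity is lowered in proportion to the step. The textbook proof of Peano's theorem then gives existence, decay and asymptotics. Uniqueness follows by integrating a pointwise identity. It holds among all classical solutions with $u$ and $u_x$ bounded, whether or not they are quasi-periodic.

## 1. Introduction

### 1.1 The theorem

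For real $\epsilon\ne0$, consider the equation $iu_t+u_{xx}-i\epsilon(|u|^2u)_x=0$ on the line, that is,

$$
u_t=iu_{xx}+\epsilon\,(|u|^2u)_x,\qquad u(0,x)=u_0(x)=\sum_{n\in\mathbb Z^\nu}\hat u_0(n)e^{i\xi_nx}. \tag{1}
$$

Here $\xi_n=n\cdot\omega$, and $\omega\in\mathbb R^\nu$ is rationally independent. We write $|n|=\sum_j|n_j|$ and let $|\omega|$ be any $\ell^p$ norm of $\omega$, so that $|\xi_n|\le|\omega||n|$. A solution is *classical* if $u,u_t,u_x,u_{xx}$ are continuous. The linear flow $S(t)$ multiplies the $n$-th Fourier coefficient by $e^{-i\xi_n^2t}$.

**Theorem A** (Damanik–Li–Xu [DLX, Theorem 1.1]). *Let $|\hat u_0(n)|\le B^{1/2}e^{-\kappa|n|}$ with $B>0$ and $0<\kappa\le1$. Put*

$$
t_2=\frac{4\kappa^{2\nu+1}}{81\cdot12^{2\nu+1}B|\omega|}.
$$

1. *For $\epsilon=1$, problem (1) has a solution $u(t,x)=\sum_n\hat u(t,n)e^{i\xi_nx}$ on $[0,t_2)\times\mathbb R$.*
2. *This solution satisfies $|\hat u(t,n)|\le\frac32B^{1/2}(12/\kappa)^\nu e^{-\kappa|n|/2}$. It is classical, and analytic in $x$.*
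3. *On any interval $[0,t')\subset[0,t_2)$, it is the only solution of this form whose coefficients decay exponentially, uniformly in $t$.*
4. *Let $0<\eta<1$ and $0<\varrho<\kappa/16$, and let $u^\epsilon$ be the solution of (1). At time $t=|\epsilon|^{-1+\eta}$, the difference $u^\epsilon(t)-S(t)u_0$ tends to $0$ as $\epsilon\to0$, both in $L^\infty(\mathbb R)$ and in the norm $\|f\|_{\mathcal H^\varrho}=\|e^{\varrho|n|}\hat f(n)\|_{\ell^2}$.*

In [DLX], parts 1 and 2 are stated on $[0,t_1)$ and part 3 on $[0,t_4)$, where $t_4\le t_1\le t_2$. The statement above therefore contains theirs. The explicit bound in part 2 is the one obtained in their proof.

### 1.2 Previous proofs

The proof in [DLX] extends the combinatorial method of Damanik and Goldstein [DG]. It expands the Picard iterates over ternary trees and estimates the resulting sums of factorials.

The simplest earlier proof we know is due to Papenburg [P, Theorem 1.2]. His theorem gives parts 1–3 in qualitative form, for a large class of equations. It does not state the explicit time or part 4. He shows that the Duhamel map is a contraction in a specially designed space-time norm,

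$$
\sum_n\sup_{|t|\le T}e^{(k-\gamma|t|)|n|}|\hat u(t,n)|,
$$

where it is essential that the supremum is inside the sum. To obtain uniqueness outside the contraction ball, he uses an embedding lemma, contractions in a second space of this type, and a bootstrap argument.

There are also results at finite regularity. Zhao [Z] treats bounded and almost periodic data by energy estimates in uniformly local Sobolev spaces. Schippa [S] treats KdV and Benjamin–Ono with quasi-periodic Sobolev data by short-time Strichartz estimates. Both use considerably more machinery, and neither states Theorem A.

### 1.3 What is new

Let $W$ be the Banach space of functions $f=\sum_n\hat f(n)e^{i\xi_nx}$ with $\hat f\in\ell^1(\mathbb Z^\nu)$, equipped with the $\ell^1$ norm. The coefficients are determined by $f$ because the $\xi_n$ are distinct. For $r\ge0$ put

$$
\|f\|_r=\sum_n e^{r|n|}|\hat f(n)|\in[0,\infty].
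$$

We prove two statements, which together imply Theorem A.

**Theorem 1.** *Let $0<\sigma<\rho$, $A>0$ and $\|u_0\|_\rho\le A$. Put*

$$
\lambda=3|\epsilon||\omega|A^2,\qquad T=\frac{\rho-\sigma}{\lambda}.
$$

*Then (1) has a classical solution on $[0,T]\times\mathbb R$ with $u(t)\in W$. For $0\le t\le T$ and $0\le r<\sigma$, it satisfies*

$$
\|u(t)\|_\sigma\le A,\qquad \|u(t)-S(t)u_0\|_r\le\frac{\lambda A\,t}{\sigma-r}. \tag{2}
$$

**Theorem 2.** *For any $T>0$ and any initial datum, the equation in (1) has at most one classical solution on $[0,T]\times\mathbb R$ with $u$ and $u_x$ bounded.*

The main contribution is the simplicity of the proof. Existence, decay and asymptotics all come from one inequality for a single function of $x$ (Lemma 3). There is no tree expansion, no weighted space-time norm, no contraction estimate and no bootstrap. Beyond calculus, we use only Arzelà–Ascoli, dominated convergence and Gronwall's inequality.

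The proof also strengthens Theorem A in three ways:

- The existence time is at least $36\,t_2$.
- A competing solution need not be analytic or quasi-periodic.
- Part 4 holds for every $\varrho<\kappa$, with rate $O(|\epsilon|^\eta)$.

**Credit for the ideas.** Paying for a derivative with a shrinking radius of analyticity goes back to Ovsyannikov [O], and it also underlies [P]. Lemma 3 is a discrete analogue of the differential inequalities for analytic norms used by Kato and Masuda [KM] and many later authors. Peano-type versions of the abstract Cauchy–Kovalevskaya theorem were given by Ghisi [G] and Zubelevich [Zu]. The energy method for this equation goes back to Tsutsumi and Fukuda [TF]. Uniqueness theorems for non-decaying solutions of dispersive equations appear in [CKV] and [Z]. We use no result from any of these papers.

## 2. The inequality

Since $|m+n|\le|m|+|n|$ and $|-n|=|n|$, we have

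$$
\|fg\|_r\le\|f\|_r\|g\|_r,\qquad \|\bar f\|_r=\|S(t)f\|_r=\|f\|_r. \tag{3}
$$

The substitution $u=S(t)v$ formally turns (1) into $v'=X(t,v)$, where

$$
X(t,f)=\epsilon\,S(-t)\,\partial_x(|g|^2g),\qquad g=S(t)f.
$$

Let $A$ and $\lambda$ be as in Theorem 1.

**Lemma 3.** *Let $r\ge0$, $h>0$ and $\|f\|_{r+\lambda h}\le A$. Then for every $t$,*

$$
\|f\|_r+h\,\|X(t,f)\|_r\le A.
$$

*Proof.* By the product rule and (3),

$$
\|X(t,f)\|_r\le3|\epsilon|\,\|f\|_r^2\,\|f_x\|_r\le\lambda\sum_n|n|\,e^{r|n|}|\hat f(n)|.
$$

Since $1+y\le e^y$, it follows that

$$
\|f\|_r+h\|X(t,f)\|_r\le\sum_n\bigl(1+\lambda h|n|\bigr)e^{r|n|}|\hat f(n)|\le\|f\|_{r+\lambda h}\le A.\qquad\square
$$

## 3. Proof of Theorem 1

**Step 1: Euler polygons.** For $N\ge1$ put $h=T/N$, and define

$$
f_0=u_0,\qquad f_{j+1}=f_j+hX(jh,f_j)\qquad(0\le j<N).
$$

By Lemma 3 and induction, $\|f_j\|_{\rho-\lambda jh}\le A$ for $0\le j\le N$. Since $\rho-\lambda jh\ge\sigma$, every $f_j$ lies in the convex set

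$$
K=\{f\in W:\|f\|_\sigma\le A\}.
$$

Hence the piecewise linear path $v_N$ with $v_N(jh)=f_j$ stays in $K$. Writing $s_N=h\lfloor s/h\rfloor$, we have

$$
v_N(t)=u_0+\int_0^tX\bigl(s_N,v_N(s_N)\bigr)\,ds\qquad(0\le t\le T). \tag{4}
$$

**Step 2: Peano's argument.** On a ball $\{\|f\|_\sigma\le M\}$, the coefficients are dominated by $Me^{-\sigma|n|}$. Within the ball, coefficientwise convergence therefore implies convergence of $f$ and $f_x$ in $W$. Thus $\partial_x$ is continuous on the ball in the topology of $W$, and the ball is compact in $W$ by a diagonal argument.

The maps $(t,f)\mapsto S(t)f$ and $g\mapsto|g|^2g$ are continuous in $W$, and by (3) their composition sends $K$ into the ball with $M=A^3$. So $X:[0,T]\times K\to W$ is continuous. As its domain is compact, it is bounded and uniformly continuous.

By (4), the paths $v_N:[0,T]\to K$ are uniformly Lipschitz in $W$. By Arzelà–Ascoli, a subsequence converges uniformly to a continuous path $v:[0,T]\to K$. Passing to the limit in (4) gives

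$$
v(t)=u_0+\int_0^tX(s,v(s))\,ds. \tag{5}
$$

**Step 3: The bounds.** Put $u(t)=S(t)v(t)$. Then $\|u(t)\|_\sigma\le A$. Lemma 3, applied with $h=(\sigma-r)/\lambda$, gives $\|X(s,f)\|_r\le\lambda A/(\sigma-r)$ for all $f\in K$. Hence, by (5),

$$
\|u(t)-S(t)u_0\|_r=\|v(t)-u_0\|_r\le\frac{\lambda A\,t}{\sigma-r}.
$$

This proves (2).

**Step 4: The solution is classical.** Taking coefficients in (5) gives

$$
\partial_t\hat u(t,n)=-i\xi_n^2\,\hat u(t,n)+i\epsilon\,\xi_n\,\widehat{|u|^2u}(t,n). \tag{6}
$$

The right side is continuous in $t$. Because $\|u(t)\|_\sigma$ is bounded, (3) shows that it is $O(|n|^2e^{-\sigma|n|})$ uniformly in $t$. So the Fourier series of $u$ can be differentiated term by term, once in $t$ and any number of times in $x$, with uniform convergence. Multiplying (6) by $e^{i\xi_nx}$ and summing over $n$ gives (1). $\square$

## 4. Proof of Theorem 2

Let $u$ and $\tilde u$ be two such solutions, and put $w=u-\tilde u$. Expanding shows that

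$$
|u|^2u-|\tilde u|^2\tilde u=pw+q\bar w,\qquad\text{where } p=|u|^2+|\tilde u|^2,\quad q=u\tilde u.
$$

Thus $w_t=iw_{xx}+\epsilon(pw+q\bar w)_x$. Multiply by $2\bar w$ and take real parts. Since $p$ is real,

$$
2\operatorname{Re}\bigl(\bar w\,(pw)_x\bigr)=p_x|w|^2+(p|w|^2)_x,\qquad 2\bar w\,(q\bar w)_x=q_x\bar w^2+(q\bar w^2)_x.
$$

We obtain

$$
\partial_t|w|^2=\epsilon\operatorname{Re}\bigl(p_x|w|^2+q_x\bar w^2\bigr)+\partial_xJ,\qquad J=\operatorname{Re}\bigl(2i\bar ww_x+\epsilon p|w|^2+\epsilon q\bar w^2\bigr).
$$

The functions $u,\tilde u,u_x,\tilde u_x$ are bounded. So for some constant $C$, the first term on the right is at most $C|w|^2$, and $|J|\le C|w|$. Integrate over $[-R,R]$ and apply Gronwall's inequality with $w(0,\cdot)=0$. This gives

$$
\int_{-R}^R|w(t,x)|^2\,dx\le Ce^{CT}\int_0^T\bigl(|w(s,R)|+|w(s,-R)|\bigr)\,ds\qquad(0\le t\le T). \tag{7}
$$

The right side is bounded in $R$, so $w(t,\cdot)\in L^2(\mathbb R)$ for every $t$. Since $w(t,\cdot)$ is also Lipschitz, it tends to $0$ at $\pm\infty$. By dominated convergence, the right side of (7) then tends to $0$ as $R\to\infty$. Hence $w=0$. $\square$

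## 5. Proof of Theorem A

**Parts 1 and 2.** Take $\rho=3\kappa/4$ and $\sigma=\kappa/2$. For $a>0$ we have $\sum_{m\in\mathbb Z}e^{-a|m|}=1+2/(e^a-1)\le1+2/a$. Therefore

$$
\|u_0\|_\rho\le B^{1/2}(1+8/\kappa)^\nu\le B^{1/2}(9/\kappa)^\nu=:A.
$$

For $\epsilon=1$, Theorem 1 gives a classical quasi-periodic solution up to time

$$
T=\frac{\kappa^{2\nu+1}}{12\cdot9^{2\nu}B|\omega|}=\frac{81}{4}\Bigl(\frac43\Bigr)^{2\nu}t_2\ge36\,t_2.
$$

By (2), $|\hat u(t,n)|\le B^{1/2}(9/\kappa)^\nu e^{-\kappa|n|/2}$, which is better than the stated bound. The series therefore defines a holomorphic function of $x$ in the strip $|\operatorname{Im}x|<\kappa/(2|\omega|)$.

**Part 3.** Suppose a solution satisfies $|\hat u(t,n)|\le C_1e^{-\delta|n|}$ on $[0,t')$ for some $C_1,\delta>0$. Then $u$ and $u_x$ are bounded, so Theorem 2 applies on every interval $[0,T']\subset[0,t')$.

In [DLX], competing solutions are assumed only to satisfy the Duhamel integral form of (6). This makes no difference. The integral equations show that the coefficients are continuous. The integrands are then continuous by the decay bound, so (6) holds. Step 4, with $\sigma=\delta/2$, shows that the solution is classical.

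**Part 4.** Fix any $\varrho\in[0,\kappa)$. Choose $\sigma,\rho$ with $\varrho<\sigma<\rho<\kappa$, and a finite $A>\|u_0\|_\rho$. Theorem 1 gives a solution $u^\epsilon$ up to time $c/|\epsilon|$, where $c=(\rho-\sigma)/(3|\omega|A^2)$. By Theorem 2, different choices of these parameters give the same solution on their common interval.

For small $|\epsilon|$ we have $|\epsilon|^{-1+\eta}\le c/|\epsilon|$. Then (2) gives

$$
\sup_{0\le t\le|\epsilon|^{-1+\eta}}\|u^\epsilon(t)-S(t)u_0\|_\varrho\le\frac{3|\omega|A^3}{\sigma-\varrho}\,|\epsilon|^\eta\longrightarrow0.
$$

Both $\|f\|_{L^\infty}$ and $\|f\|_{\mathcal H^\varrho}$ are at most $\|f\|_\varrho$, which completes the proof. $\square$

## 6. Remarks

**Higher powers.** The same proof covers the nonlinearity $\epsilon(|u|^{2m}u)_x$ for every integer $m\ge1$. This extension is stated without proof in [DLX, §2.3]. In Theorem 1 and Lemma 3, take $\lambda=(2m+1)|\epsilon||\omega|A^{2m}$, and in Step 2 take $M=A^{2m+1}$. In Section 4, set $z_s=\tilde u+sw$ and take

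$$
p=(m+1)\int_0^1|z_s|^{2m}\,ds,\qquad q=m\int_0^1|z_s|^{2m-2}z_s^2\,ds.
$$

**The condition $\eta>0$ is needed.** For $\xi=\xi_n\ne0$, the plane wave $a\exp i(\xi x-\xi^2t+\epsilon|a|^2\xi t)$ solves (1). At $t=1/|\epsilon|$, its $L^\infty$ distance from the linear solution is $2|a|\,|\sin(|a|^2\xi/2)|$. This does not depend on $\epsilon$ and is nonzero for small $a\ne0$.

**Scope.** Papenburg's method also gives Lipschitz dependence on the data, and it allows general dispersion relations and polynomial nonlinearities. These features are not part of Theorem A, and we do not reprove them. In particular, our uniqueness argument relies on $p$ being real.
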